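\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\Imm}{\mathrm{Im}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\hF}{\widehat F}
\newcommand{\hh}{\widehat h}
\newcommand{\hI}{\widehat I}
\newcommand{\uA}{\underline{A}_0}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Multiple Yang Mills connections with small Dirichlet data in $4$ dimensions: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a series of three papers, Isobe and Marini studied $SU(2)$ Yang Mills connections on the $4$-ball that have small boundary value and carry one concentrated instanton. We give a short, self-contained proof of their three existence theorems, in which the reduction to finite dimensions is a single convex minimization. The multiplicity theorem is proved as stated. The two theorems that locate the concentration point need a correction: their function $F(p)$ must be replaced by $24\pi^2(1-|p|^2)^{-4}$, and in the case of a singular matrix a missing term must be restored. We prove the corrected statements, and we show by a counterexample that the first theorem is false with the original $F$.
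\end{abstract}

\section{Introduction and statement of the main results}

In dimension four the Yang Mills functional is conformally invariant, and compactness can be lost when an instanton shrinks to a point. For the Dirichlet problem on the unit ball $B\subset\R^4$, Marini \cite{Ma} found an absolute minimizer, and Isobe and Marini \cite{IM} found minimizers in other topological classes. In \cite{IM1,IM2,IM3} they used shrinking instantons to construct several solutions in one class, including non-minimal ones, for small boundary data. We know of no other proof of these results. Our references are to the arXiv versions of the three papers.

We identify $\R^4$ with the quaternions $\HH$, and $SU(2)$ with the unit quaternions. The Lie algebra is $\Imm\,\HH$, with basis $e_1,e_2,e_3=i,j,k$ and inner product $(X,Y)=2\,X\cdot Y$, where the dot is the Euclidean product. We write $\omega=\sum\omega_ie_i$ for the components of a form, $\omega^\pm$ for the self-dual and anti-self-dual parts of a $2$-form, and $d^-\alpha=(d\alpha)^-$. Gauge transformations act by $A^u=u^{-1}du+u^{-1}Au$, and $\iota$ is the inclusion of $\partial B$.

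Fix a smooth $\Imm\,\HH$-valued $1$-form $A_0$ on $\partial B$. We seek smooth connections on $\overline B\times SU(2)$ such that
$$
(\mathcal D_\epsilon)\qquad d_A^*F_A=0\ \text{ in }B,\qquad \iota^*A=(\epsilon A_0)^\gamma\ \text{ for some }\gamma:\partial B\to SU(2).
$$
Dividing by $\epsilon$ gives the problem with coupling constant $\epsilon$ and datum $A_0$ considered in \cite{IM1}. The class $\mathcal A_{+1}$ consists of the connections that satisfy the boundary condition with $\gamma$ homotopic to $x\mapsto\bar x$. As in \cite[\S3.1]{IM1}, it is the class obtained by attaching one self-dual instanton. By the Chern--Weil formula,
\begin{equation}\label{CW}
\YM(A):=\|F_A\|_2^2=2\|F_A^-\|_2^2+C_\epsilon\quad\text{on }\mathcal A_{+1},
\end{equation}
where $C_\epsilon=8\pi^2+O(\epsilon^2)$ does not depend on $A$. We say that \emph{solutions concentrate at} $p_0\in B$ if, for every small $\epsilon>0$, there is a solution $A(\epsilon)\in\mathcal A_{+1}$ of $(\mathcal D_\epsilon)$, and $|F_{A(\epsilon)}|^2dx\to8\pi^2\delta_{p_0}$ as measures on $\overline B$.

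Every smooth $1$-form on $\partial B$ has a unique \emph{Maxwell extension}: a form $\alpha$ on $\overline B$ with that tangential part and with $d^*d\alpha=0$, $d^*\alpha=0$. Let $\uA$ be the Maxwell extension of $A_0$. For $p\in B$ put
$$k_p=\Imm\frac{(\bar x-\bar p)\,dx}{|x-p|^4}.$$
Let $\hh_p$ be the Maxwell extension of $\iota^*k_p$. Let $h_p$ be the form with harmonic coefficients which agrees with $k_p$ on $\partial B$ in all components, the normal one included. Define
$$
m_{ij}(p)=\int_B(d^-\underline A_{0,j},d^-h_{p,i})\,dx,\qquad F(p)=\|d^-h_p\|_2^2,\qquad \hF(p)=\|d^-\hh_p\|_2^2 .
$$
The matrix $M=(m_{ij})$ and the function $F$ are those of \cite{IM1}. We shall see that $\hF(p)=24\pi^2(1-|p|^2)^{-4}$.

Let $\mu_1\ge\mu_2\ge\mu_3$ be the eigenvalues of $M^tM$. Set $\tau_1=\sqrt{\mu_1}$, $\tau_2=\sqrt{\mu_2}$, $\tau_3=\mathrm{sgn}(\det M)\sqrt{\mu_3}$, and
$$
\nu_1=\tau_1+\tau_2+\tau_3,\quad \nu_2=\tau_1-\tau_2-\tau_3,\quad \nu_3=-\tau_1+\tau_2-\tau_3,\quad \nu_4=-\tau_1-\tau_2+\tau_3 .
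$$
Then $\nu_1\ge\nu_2\ge\nu_3\ge\nu_4$. We call $\nu_k(p)$ \emph{simple} if it differs from the other three, and we put
$$G_k(p)=\nu_k(p)^2/\hF(p).$$

\begin{theorem}
If $p_0\in B$ is an isolated local maximum point of $G_1$, then solutions concentrate at $p_0$.
\end{theorem}

\begin{theorem}
If $\nu_k(p_0)$ is positive and simple, and $p_0$ is a non-degenerate critical point of $G_k$, then solutions concentrate at $p_0$.
\end{theorem}

\begin{theorem}
Let $k\in\{2,3\}$. Suppose that $\mathrm{rank}\,M(p_0)\ge2$ and $\nu_k(p_0)>0$ at some $p_0\in B$. Then, for all small $\epsilon>0$, problem $(\mathcal D_\epsilon)$ has at least $k$ gauge inequivalent solutions in $\mathcal A_{+1}$. Moreover, either at least $k-1$ inequivalent solutions fail to minimize $\YM$ in $\mathcal A_{+1}$, or there are infinitely many inequivalent minimizing solutions.
\end{theorem}

\begin{remark}\rm
Each of the hypotheses (1)--(3) of \cite[Theorem 3]{IM1} gives $\mathrm{rank}\,M\ge2$ and $\nu_2>0$, and the additional hypothesis there is $\nu_3>0$. So Theorem 3 contains that theorem exactly as stated.

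In Theorems 1 and 2 of \cite{IM1}, the functions $G_k^\pm$ are $\nu_k^2/F$ on $\{\pm\det M>0\}$. The inequalities listed in each case of Theorem 2 there imply that the relevant $\nu_k$ is positive and simple. Our Theorems 1 and 2 therefore cover all the cases, with two changes.

First, $F$ is replaced by $\hF$. Second, when $\det M(p_0)=0$, the functions $G_k^0$ of \cite{IM1} omit $\tau_3$, and we keep it. The omission is harmless if $\det M$ vanishes near $p_0$. In general, however, $\nabla\tau_3(p_0)$ enters the equation $\nabla G_k(p_0)=0$.
\end{remark}

The next result shows that the functions $G_k$ are the right ones, and that the original statement cannot be proved.

\begin{theorem}
\emph{(1)} Suppose that solutions concentrate at $p_0$, that no $\nu_k(p_0)$ vanishes, and that the positive ones are simple. Then $\nabla G_k(p_0)=0$ for some $k$ with $\nu_k(p_0)>0$.

\emph{(2)} There are a datum $A_0$ with $\det M>0$ on $B$, and an isolated maximum point of $\nu_1^2/F$, at which solutions do not concentrate. Thus Theorem 1 of \cite{IM1} is false as printed.
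\end{theorem}

The discrepancy arises in \cite[\S3.3]{IM1}, where the gradient is tested only on variations that are co-closed and also vanish entirely on $\partial B$. A variation with zero tangential part can be gauged to have either property, but in general not both. The term $dd^*h_p$ is lost in this way.

The general plan of reducing to the eight parameters of a framed instanton is that of Isobe and Marini; see also \cite{AM}. Three things shorten the proof.
\begin{itemize}
\item We perturb the exact instanton and work with $\|F_A^-\|_2^2$, as in Taubes' gluing theory \cite{Ta}. The gauge and orthogonality conditions are added as squares. The auxiliary equation becomes a convex minimization, and neither the small solution nor a gluing region is needed.
\item The reduced functional is a minimum, so its limit follows from weak lower semicontinuity and one test form. For the same reason it is semiconcave, and a familiar fact of convex analysis (cf.\ \cite[Theorem 25.7]{Ro}) gives convergence of its gradient. No derivative of the correction term is estimated.
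\item Scale and framing are combined into one quaternion. The function $\mathrm{Tr}(RM)$ on $SO(3)$ then becomes a quadratic form, a device known from rotation fitting \cite{Ho}. All cases are treated together, and multiplicity follows by Clark's genus argument \cite{Cl}.
\end{itemize}
Theorem 4(1) is a boundary analogue of the balancing conditions of Yin \cite{Yi}; see also \cite{WY,Ga}. Its proof uses the same kind of Pohozaev and Stokes identities, together with R\aa de's approach to curvature decay \cite{Ra}.

In \S2 we study the limit problem, in \S3 we carry out the reduction, and in \S4 we prove Theorems 1--3. Theorem 4 is proved in \S5, which is not needed for the existence results. No result of \cite{IM1,IM2,IM3} is used.

\section{The limit problem as $\epsilon\to0$}

We write $\|\cdot\|_{1,2}$ for the usual norm of $L^2_1(B)$, and $H=\{\varphi\in L^2_1:\iota^*\varphi=0\}$ for the $1$-forms with zero tangential part. We use standard Hodge theory on the ball \cite[Ch.~7]{Mo}, \cite{Sc}. In particular, a closed and co-closed $2$-form in $L^2$ with zero tangential trace vanishes.

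If $\alpha$ is a Maxwell extension, then $d^-\alpha$ is closed and co-closed. So Stokes' theorem gives, for $\varphi\in H$,
\begin{equation}\label{pyth}
\langle d^-\alpha,d\varphi\rangle=0,\qquad 2\|d^-(\alpha+\varphi)\|_2^2=2\|d^-\alpha\|_2^2+\|d\varphi\|_2^2 .
\end{equation}
Let $\theta=\Imm(\bar x\,dx)$. The forms $d\theta_i$ are constant, anti-self-dual and orthogonal, with $|d\theta_i|^2=8$. Let $\phi_p(x)=(x-p)(1-\bar px)^{-1}$. This is an orientation preserving conformal map of $\overline B$ onto itself, with $\phi_p(p)=0$.

\begin{lemma}\label{Lexp}
For $p\in B$,
$$d\hh_p=\frac{\phi_p^*d\theta}{(1-|p|^2)^{2}},\qquad \hF(p)=\frac{24\pi^2}{(1-|p|^2)^{4}},\qquad m_{ij}(p)=\frac{\pi^2}2\bigl(d^-\underline A_{0,j}(p),d\theta_i\bigr).$$
In particular $M$ is smooth on $\overline B$.
\end{lemma}

\textit{Proof.} With $v=(x-p)^{-1}$ we have $k_p=\Imm(v\,d\bar v)$, so $dk_p=dv\wedge d\bar v$, which is self-dual. From $\phi_p(x)^{-1}=(1-|p|^2)v-\bar p$ we get $\phi_p^*dk_0=(1-|p|^2)^2dk_p$. Since $k_0=\theta$ on $\partial B$, the closed anti-self-dual form $(1-|p|^2)^{-2}\phi_p^*d\theta$ has the same tangential trace as $dk_p$. Hence it equals $d\hh_p$. The value of $\hF$ follows from conformal invariance and $\|d\theta\|_2^2=24\pi^2$.

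By \eqref{pyth} we may replace $h_p$ by $\hh_p$ in the definition of $m_{ij}$. Change variables by $\phi_p$, and apply the mean value property to the harmonic form $(\phi_p^{-1})^*d^-\uA$. Since $D\phi_p^{-1}(0)=(1-|p|^2)\,\mathrm{Id}$, this gives the last formula. \hfill$\Box$

\medskip
Our parameter space is $Z=B\times(\HH\setminus\{0\})$. For $z=(p,q)\in Z$, let $\alpha_z=\uA-q\,\hh_p\,\bar q$ and
\begin{equation}\label{J0}
J_0(z):=2\|d^-\alpha_z\|_2^2=C_0+2\hF(p)|q|^4-8Q_p(q).
\end{equation}
Here $C_0=2\|d^-\uA\|_2^2$ and $Q_p(q)=\sum_{i,j}m_{ij}(p)\,(qe_i\bar q)\cdot e_j$.

\begin{lemma}\label{Lcrit}
The quadratic form $Q_p$ has eigenvalues $\nu_1(p),\dots,\nu_4(p)$. The critical points of $J_0(p,\cdot)$ are the eigenvectors $q$ with eigenvalue $\nu_k>0$ and $|q|^2=2\nu_k/\hF$. At such a point $J_0=C_0-8G_k(p)$.

If $\nu_k(p)$ is simple, then $(p,q)$ is a critical point of $J_0$ exactly when $p$ is one of $G_k$, and it is non-degenerate exactly when $p$ is.
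\end{lemma}

\textit{Proof.} Write $M=U\,\mathrm{diag}(\tau_1,\tau_2,\tau_3)\,V$ with $U,V\in SO(3)$. Multiplying $q$ on both sides by unit quaternions removes $U$ and $V$. For a diagonal matrix, $Q_p=\nu_1q_0^2+\nu_2q_1^2+\nu_3q_2^2+\nu_4q_3^2$, and the critical points and values follow at once.

The Hessian in $q$ has eigenvalues $32\nu_k$ and $16(\nu_k-\nu_j)$, $j\ne k$. If $\nu_k$ is simple, this Hessian is invertible, and the critical point $q(p)$ depends smoothly on $p$. Since $J_0(p,q(p))=C_0-8G_k(p)$, the last assertion follows. \hfill$\Box$

\section{Reduction to eight parameters}

Fix an open set $\Omega\Subset Z$, invariant under $q\mapsto-q$. In this section $z\in\Omega$ and $\epsilon$ is small. The constants $c,C>0$ do not depend on $z$ or $\epsilon$.

\subsection{Approximate solutions and notation}

The standard instanton is $\bI=\Imm(x\,d\bar x)/(1+|x|^2)$. It is self-dual, and $|F_\bI|^2=48(1+|x|^2)^{-4}$ has integral $8\pi^2$. Put
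$$\lambda=\sqrt\epsilon\,|q|,\qquad r=|x-p|,\qquad \sigma_z(x)=\epsilon^{-1/2}(x-p)q^{-1},$$
and let $I=I_z=\sigma_z^*\bI$ and $\gamma=\gamma_z=\bar\sigma_z/|\sigma_z|$. A direct computation gives
\begin{equation}\label{inst}
I=\frac{\Imm\bigl((x-p)\,d\bar x\bigr)}{\lambda^2+r^2}=\frac{r^2}{\lambda^2+r^2}\,\gamma^{-1}d\gamma,\qquad
\hI:=I^{\gamma^{-1}}=\frac{\epsilon\,r^2}{\lambda^2+r^2}\,q\,k_p\,\bar q .
\end{equation}
Thus $|I|+|d\gamma|\le C/r$ and $\|\hI\|_2\le C\lambda$. We shall often use the Sobolev and Hardy inequalities
\begin{equation}\label{hardy}
\|v\|_4+\|v/r\|_2\le C\|v\|_{1,2}.
\end{equation}
They show that $d_I$ and $d_I^*$ are uniformly bounded from $L^2_1$ to $L^2$, and that conjugation by $\gamma^{\pm1}$ is uniformly bounded on $L^2_1$.

Fix a cut-off function $\chi$ that equals $1$ near $\partial B$ and vanishes near the closure of the set of centres $p$. Put
$$b_z=\chi\,\gamma^{-1}(\epsilon\uA-\hI)\gamma .$$
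Then $b_z$ and its $z$-derivatives are $O(\epsilon)$ in every $C^m$ norm. The connection $I+a$ has boundary value $(\epsilon A_0)^{\gamma}$ exactly when $a\in b_z+H$. If such an $a$ is smooth, then $I+a\in\mathcal A_{+1}$.

\subsection{Estimate of the linearized operator}

The following description of the zero modes is classical \cite{AHS,JR}.

\begin{lemma}\label{Lker}
The solutions $a\in L^4(\R^4)$ of $d_\bI^-a=0$, $d_\bI^*a=0$ are the contractions $i_XF_\bI$ with $X(x)=v+xw$, $v,w\in\HH$. They form a space $\mathcal K$ of dimension $8$.
\end{lemma}

\textit{Proof.} These forms solve the first equation because $X$ is conformal. They solve the second because $d_\bI^*F_\bI=0$ and $dX^\flat$ is anti-self-dual.

It remains to bound the dimension. After complexification, $(d_\bI^-,d_\bI^*)$ is the sum of two copies of the chiral Dirac operator coupled to the adjoint bundle. On $S^4$ this Dirac operator has index $4$ and no cokernel \cite[\S6]{AHS}.

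Let $\psi\in L^4(\R^4)$ be a harmonic spinor, and let $\varrho=2/(1+|x|^2)$. Then $\varrho^{-3/2}\psi$ is harmonic on $S^4\setminus\{\infty\}$. It lies in $L^{4/3}(S^4)$, because $\int\varrho^2|\psi|^{4/3}dx<\infty$ by H\"older's inequality. Cut-off functions shrinking to a point have gradients bounded in $L^4$, so the equation holds weakly across $\infty$. Hence $\dim\mathcal K\le 2\cdot4$. \hfill$\Box$

\medskip
Let $Y_1,\dots,Y_8$ be the basis of $\mathcal K$ given by $X=e$ and $X=xe$, with $e\in\{1,i,j,k\}$. Fix a nonzero radial function $\zeta\ge0$ in $C_0^\infty(B)$, and set
$$\ell(a)=\Bigl(\int\zeta\,(a,Y_i)\,dx\Bigr)_{1\le i\le8},\qquad \ell_z(a)=\ell\bigl((\sigma_z^{-1})^*a\bigr).$$
The map $\ell:\mathcal K\to\R^8$ is an isomorphism. Each $Y_i$ is even or odd, so $|\ell_z(a)|$ is unchanged under $q\mapsto-q$. By scaling, for $0\le j\le2$,
\begin{equation}\label{ell}
|\partial_q^j\ell_z(a)|+\lambda|\partial_p\ell_z(a)|\le C\lambda^{-1}\|a\|_{L^2(r<\lambda)}\le C\|a\|_4 .
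\end{equation}
Define $L_za=(\sqrt2\,d_I^-a,\ d_I^*a,\ \ell_z(a))\in L^2\oplus L^2\oplus\R^8$.

\begin{lemma}\label{Lcoer}
For all $a\in H$ we have $\|a\|_{1,2}\le C\|L_za\|$.
\end{lemma}

\textit{Proof.} Since $\iota^*a=0$, Stokes' theorem and the Weitzenb\"ock formula give
$$2\|d_I^-a\|_2^2+\|d_I^*a\|_2^2=\|\nabla_Ia\|_2^2+3\int_{\partial B}|a|^2+O\Bigl(\int_B|F_I||a|^2\Bigr).$$
The boundary term comes from the mean curvature of $\partial B$. By Kato's inequality, the first two terms on the right control the $L^2_1$ norm of $|a|$. By \eqref{hardy} and $|I|\le C/r$, they control $\|a\|_{1,2}$. Hence
\begin{equation}\label{gard}
\|a\|_{1,2}^2\le C\|L_za\|^2+C\int_B|F_I||a|^2 .
\end{equation}
Suppose that $\epsilon_n\to0$, $\|a_n\|_{1,2}=1$ and $L_{z_n}a_n\to0$. The forms $\tilde a_n=(\sigma_{z_n}^{-1})^*a_n$ are bounded in $L^4$, with gradients bounded in $L^2$, on domains that exhaust $\R^4$. Any weak limit lies in $\mathcal K$ and is annihilated by $\ell$, so it is zero. By Rellich's theorem, $|\tilde a_n|^2\rightharpoonup0$ in $L^2$. The last integral in \eqref{gard} equals $\int|F_\bI||\tilde a_n|^2$, so it tends to $0$. This contradicts \eqref{gard}. \hfill$\Box$

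\subsection{The auxiliary problem}

For $a\in b_z+H$ define
$$E_z(a)=2\|F_{I+a}^-\|_2^2+\|d_I^*a\|_2^2+|\ell_z(a)|^2=\|L_za+N(a)\|^2,$$
where $N(a)=(\sqrt2\,(a\wedge a)^-,0,0)$. There is no constant term inside the norm, because $F_I^-=0$.

\begin{lemma}\label{Lmin}
There is $\rho>0$ such that $E_z$ has a unique minimizer $a_z$ on $\{a\in b_z+H:\|a\|_{1,2}\le\rho\}$. It satisfies $\|a_z\|_{1,2}\le C\epsilon$, it depends smoothly on $z$ in $L^2_1$, and it is smooth on $\overline B$.
\end{lemma}

\textit{Proof.} The quadratic map $N$ satisfies $\|N(a)\|\le C\|a\|_{1,2}^2$. So Lemma \ref{Lcoer} gives a fixed $\rho$ such that, for $\|a\|_{1,2}\le\rho$ and $\varphi\in H$,
$$E_z''(a)[\varphi,\varphi]\ge c\|\varphi\|_{1,2}^2,\qquad E_z(a)^{1/2}\ge c\|a\|_{1,2}-C\epsilon .$$
Also $E_z(b_z)\le C\epsilon^2$. Existence, uniqueness and the bound follow from convexity. Smooth dependence on $z$ follows from the implicit function theorem.

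With $a=a_z$ and $A=I+a$, the Euler--Lagrange equation is
\begin{equation}\label{EL}
2\langle F_A^-,d_A\varphi\rangle+\langle d_I^*a,d_I^*\varphi\rangle+\ell_z(a)\cdot\ell_z(\varphi)=0\qquad(\varphi\in H).
\end{equation}
Regularity is the usual argument for small critical terms. The principal part of \eqref{EL} is $\langle da,d\varphi\rangle+\langle d^*a,d^*\varphi\rangle$, the Hodge Laplacian with relative boundary conditions. It is an isomorphism from $H_s=\{\varphi\in L^s_1:\iota^*\varphi=0\}$ to the dual of $H_{s'}$, for $1<s<\infty$.

The critical terms have the form $\int a\,a\,\nabla\varphi$, $\int a\,\nabla a\,\varphi$ and $\int a\,a\,a\,\varphi$. Regard each as linear in its last factor $a$. They then define an operator of norm $O(\|a\|_4)$ between these spaces, both for $s=2$ and for $s=3$. All other terms are bounded functionals on $H_{3/2}$. Unique solvability for both exponents gives $a\in L^3_1$. The equation is now subcritical, and bootstrapping gives $a\in C^\infty(\overline B)$. \hfill$\Box$

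\medskip
We set
$$A_z=I_z+a_z\in\mathcal A_{+1},\qquad J_\epsilon(z)=\epsilon^{-2}E_z(a_z).$$
The function $J_\epsilon$ is smooth on $\Omega$ and even in $q$. Since $\|F_{A_z}-F_{I_z}\|_2\le C\epsilon$,
\begin{equation}\label{conc}
|F_{A_{z_n}}|^2dx\to8\pi^2\delta_p\quad\text{whenever }\epsilon_n\to0,\ z_n\to(p,q).
\end{equation}

\subsection{Asymptotics of the reduced functional}

\begin{proposition}\label{Plim}
As $\epsilon\to0$, $J_\epsilon\to J_0$ in $C^1_{\rm loc}(\Omega)$. Moreover, if $\epsilon_n\to0$ and $z_n\to z=(p,q)\in\Omega$, then
\begin{equation}\label{prof}
\epsilon_n^{-1}\gamma_{z_n}F_{A_{z_n}}\gamma_{z_n}^{-1}\rightharpoonup d\uA+q\,(dk_p-d\hh_p)\,\bar q\quad\text{in }L^2_{\rm loc}(\overline B\setminus\{p\}).
\end{equation}
\end{proposition}

\textit{Proof.} \emph{Convergence of the values.} For $a\in b_z+H$ write $\hat a=\epsilon^{-1}\gamma a\gamma^{-1}$. Then $\iota^*\hat a=A_0-\epsilon^{-1}\iota^*\hI$, and
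\begin{equation}\label{sing}
\epsilon^{-1}\gamma F_{I+a}\gamma^{-1}=\epsilon^{-1}F_{\hI}+d\hat a+[\hI,\hat a]+\epsilon\,\hat a\wedge\hat a,\qquad F_{\hI}^-=0 .
\end{equation}
Take the competitor given by $\hat a=\alpha_z+\chi(qk_p\bar q-\epsilon^{-1}\hI)$, which is $\alpha_z+O(\epsilon)$ in $C^1$. We have $\|\hI\|_2\le C\lambda$ and $d^*\alpha_z=0$, and \eqref{ell} gives $|\ell_z(a)|\le C\epsilon\lambda$. Hence $J_\epsilon\le J_0+C\sqrt\epsilon$.

Conversely, let $z_n\to z$. The forms $\hat a_{z_n}$ are bounded in $L^2_1$, and any weak limit $\alpha$ lies in $\alpha_z+H$. The anti-self-dual part of \eqref{sing} converges weakly in $L^2$ to $d^-\alpha$. By \eqref{pyth}, along the corresponding subsequence,
$$\liminf J_{\epsilon_n}(z_n)\ge2\|d^-\alpha\|_2^2=J_0(z)+\|d(\alpha-\alpha_z)\|_2^2 .$$
So $J_\epsilon\to J_0$ locally uniformly, and $d\alpha=d\alpha_z$. Now \eqref{prof} follows from \eqref{sing} and \eqref{inst}.

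\emph{Semiconcavity.} Fix a cut-off function $\chi_0\in C_0^\infty(B)$ that equals $1$ near the closure of the set of centres and has support disjoint from that of $\chi$. For small $w=(w_1,w_2)\in\HH^2$ let $\psi_w(x)=x+\chi_0(x)w_1$. Move the minimizer along with the instanton by setting
$$a^w=b_{z+w}+(a_z-b_z)\circ\psi_w^{-1}\in b_{z+w}+H,$$
where the composition acts on coefficients. Then $\epsilon^2J_\epsilon(z+w)\le E_{z+w}(a^w)$, with equality at $w=0$.

Substitute $x=\psi_w(x')$ in $E_{z+w}(a^w)$. Near $p$, the coefficients $I_{z+w}\circ\psi_w$ are those of $I_{(p,q+w_2)}$. Away from $p$ they are smooth in $w$, with uniform bounds. So their first two $w$-derivatives are $O(1/r)$. The derivatives of $D\psi_w$ are bounded, and $\ell_{z+w}(a^w)=\ell_{(p,q+w_2)}(a_z)$.

By \eqref{hardy}, \eqref{ell} and $\|a_z\|_{1,2}\le C\epsilon$, the quantity $E_{z+w}(a^w)$ is therefore the squared norm of a vector which, with its first two $w$-derivatives, is $O(\epsilon)$. It follows that $\nabla^2J_\epsilon\le C$.

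\emph{Convergence of the gradients.} The function $u=J_\epsilon-J_0$ satisfies $u(z+w)\le u(z)+\nabla u(z)\cdot w+C|w|^2$. Choose $w$ of length $t$ opposite to $\nabla u(z)$. On compact subsets of $\Omega$ this gives $|\nabla u|\le o(1)/t+Ct$ for every small fixed $t$. Hence $\nabla u\to0$. \hfill$\Box$

\subsection{The natural constraint}

\begin{proposition}\label{Pnat}
If $z$ is a critical point of $J_\epsilon$, then $A_z$ solves $(\mathcal D_\epsilon)$, and $\YM(A_z)=\epsilon^2J_\epsilon(z)+C_\epsilon$.
\end{proposition}

\textit{Proof.} Write $a=a_z$, $A=A_z$, $f=d_I^*a$ and $l=\ell_z(a)$. By \eqref{EL}, the Bianchi identity and \eqref{CW}, it suffices to show that $f=0$ and $l=0$. We do so by moving $z$ while keeping the gauge class of $A$ fixed.

Let $z_t=z+t\dot z$, where $\dot z=(\dot p,\dot q)$, and put $|\dot z|_*=|\dot p|/\lambda+|\dot q|$. Let $\xi:\overline B\to\Imm\,\HH$ be smooth, with $\xi=\gamma^{-1}\dot\gamma$ on $\partial B$. Choose gauge transformations $u_t$ with $u_0=1$, $\dot u=\xi$ and $u_t=\gamma_z^{-1}\gamma_{z_t}$ on $\partial B$. Then $a_t=A^{u_t}-I_{z_t}$ lies in $b_{z_t}+H$.

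The function $E$ is stationary at $(z,a)$ in both variables, and its first term is constant along this path. Hence
\begin{equation}\label{stat}
\langle f,\dot f\rangle+l\cdot\dot l=0,
\end{equation}
where $\dot f$ and $\dot l$ are the derivatives of $d^*_{I_{z_t}}a_t$ and $\ell_{z_t}(a_t)$ at $t=0$.

Let $X=\dot p+(x-p)q^{-1}\dot q$. Then $\dot\sigma=-d\sigma(X)$. So $\dot\gamma=-d\gamma(X)$, and Cartan's formula gives $-\dot I=i_XF_I+d_I(I(X))$. Write $\xi=\eta-I(X)$. We obtain
$$\dot a=d_A\xi-\dot I=i_XF_I-[a,I(X)]+d_A\eta .$$
By \eqref{inst}, the boundary condition on $\xi$ becomes
$$\eta=-\frac{\lambda^2}{\lambda^2+r^2}\,\gamma^{-1}d\gamma(X)\quad\text{on }\partial B .$$
This datum is $O(\epsilon|\dot z|_*)$ in $C^1$. Also $\|I(X)\|_\infty+\|\dot I\|_2\le C|\dot z|_*$. Since $d_I^*i_XF_I=0$ by Lemma \ref{Lker},
$$\dot f=d_I^*\bigl(d_A\eta-[a,I(X)]\bigr)-\textstyle\sum_\mu[\dot I_\mu,a_\mu].$$

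For $\eta$ vanishing on $\partial B$, the Kato and Sobolev inequalities give $\|\eta\|_4\le C\|d_I\eta\|_2$. As $\|a\|_4\le C\epsilon$, the form $\langle d_A\eta,d_I\eta\rangle$ is uniformly coercive on such $\eta$. By the Lax--Milgram lemma and elliptic regularity, we can therefore choose a smooth $\eta$ so that $\dot f$ is any prescribed smooth function.

First prescribe $\dot f=0$. Then $\eta$ depends linearly on $\dot z$. The boundary datum, $\|[a,I(X)]\|_2$ and $\||\dot I||a|\|_{4/3}$ are all $O(\epsilon|\dot z|_*)$, so $\|d_A\eta\|_2\le C\epsilon|\dot z|_*$. By \eqref{ell},
$$\dot l=\ell_z(i_XF_I)+O(\epsilon\lambda^{-1}|\dot z|_*).$$
Since $\ell$ is an isomorphism on $\mathcal K$, we have $|\ell_z(i_XF_I)|\ge c|\dot z|_*$. Also $\epsilon\lambda^{-1}\to0$. So $\dot z\mapsto\dot l$ is an isomorphism of $\R^8$, and \eqref{stat} gives $l=0$.

Finally take $\dot z=0$ and prescribe $\dot f=f$. Then \eqref{stat} gives $f=0$. \hfill$\Box$

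\section{The finite dimensional problem}

In each proof, $\Omega$ is a symmetric neighbourhood of the compact set under consideration. For Theorems 1 and 2 it is enough, by Proposition \ref{Pnat} and \eqref{conc}, to find critical points $(p_\epsilon,q_\epsilon)$ of $J_\epsilon$ with $p_\epsilon\to p_0$.

\medskip
\textit{Proof of Theorem 1.} Since $\sum\nu_k=0$, we have $\nu_1\ge0$, and so $\nu_1(p_0)>0$. Choose a closed ball $U\subset B$ about $p_0$ on which $p_0$ is the only maximum point of $G_1$. Let $K=U\times\{\delta\le|q|\le1/\delta\}$ with $\delta$ small. By Lemma \ref{Lcrit}, all minimum points of $J_0$ on $K$ are interior and lie over $p_0$. By Proposition \ref{Plim}, the minimum points of $J_\epsilon$ on $K$ are interior for small $\epsilon$, and their centres tend to $p_0$. \hfill$\Box$

\medskip
\textit{Proof of Theorem 2.} By Lemma \ref{Lcrit}, $J_0$ has a non-degenerate critical point $(p_0,q_0)$. On every small ball about it, $\nabla J_0$ has Brouwer degree $\pm1$. By Proposition \ref{Plim}, the same holds for $\nabla J_\epsilon$ when $\epsilon$ is small. So $J_\epsilon$ has critical points that tend to $(p_0,q_0)$. \hfill$\Box$

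\medskip
To count solutions we need to tell gauge classes apart.

\begin{lemma}\label{Lsep}
Suppose that $\mathrm{rank}\,M(p_0)\ge2$ for some $p_0$. Let $K\subset\Omega$ be compact and let $\epsilon$ be small. If $(p,q),(p',q')\in K$ give gauge equivalent connections, then $q\cdot q'\ne0$.
\end{lemma}

\textit{Proof.} Otherwise there are $\epsilon_n\to0$ and equivalent pairs that converge to $(p,q)$ and $(p',q')$, with $q\cdot q'=0$. By \eqref{conc}, $p=p'$. In the gauges of \eqref{sing}, both connections tend to $0$ in $L^4_{\rm loc}(\overline B\setminus\{p\})$. So the gauge transformations between them subconverge to a constant $u$, and the two limits \eqref{prof} are conjugate by $u$.

Comparing the poles at $p$ gives $q'=\pm u^{-1}q$. What remains is $u^{-1}d\uA\,u=d\uA$. By the rank hypothesis and Lemma \ref{Lexp}, the values of $d\uA$ span at least a plane in $\Imm\,\HH$. Thus $u=\pm1$ and $q'=\pm q$, a contradiction. \hfill$\Box$

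\medskip
\textit{Proof of Theorem 3.} Let $S$ be a small sphere about $0$ in the span of the first $k$ eigenvectors of $Q_{p_0}$. By \eqref{J0}, there is $\delta>0$ with $J_0<C_0-3\delta$ on $\{p_0\}\times S$. The set $K=\{J_0\le C_0-\delta\}$ is compact in $Z$, because $M$ is bounded and $\hF\to\infty$ at $\partial B$. For small $\epsilon$, the compact set
$$K_\epsilon=\{z\in K:J_\epsilon(z)\le C_0-2\delta\}$$
contains $\{p_0\}\times S$ and lies in the interior of $K$. So it is preserved by the negative gradient flow of $J_\epsilon$.

The genus of a compact set invariant under $q\mapsto-q$ is the least $m$ for which it has an odd continuous map to $S^{m-1}$. By the Borsuk--Ulam theorem, $\{p_0\}\times S$ has genus $k$. For $1\le j\le k$ put
$$c_j=\inf\Bigl\{\max_YJ_\epsilon:\ Y\subset K_\epsilon\text{ compact and invariant, of genus}\ge j\Bigr\}.$$
Then $c_1\le\dots\le c_k<C_0-2\delta$. By the Ljusternik--Schnirelmann theorem (\cite{Cl}, \cite[\S II.5]{St}), each $c_j$ is a critical value. If $c_j=c_{j+1}$, the critical set at that level has genus at least $2$.

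If the $c_j$ are distinct, Proposition \ref{Pnat} gives $k$ solutions with distinct actions, and only the first can be minimizing.

If $c_j=c_{j+1}$, we claim that this level contains infinitely many gauge classes. Suppose not. Gauge equivalence is a closed relation, so the critical set splits into finitely many disjoint compact invariant pieces, one for each class. Choose a point $(p_*,q_*)$ in each piece. By Lemma \ref{Lsep}, $\mathrm{sgn}(q\cdot q_*)$ is odd and continuous on that piece. So the critical set has genus $1$, a contradiction.

These infinitely many solutions have the same action. Either all of them are minimizing or none is, and both cases give the theorem. \hfill$\Box$

\section{Location of the concentration points}

This section proves Theorem 4. Let $S_t$ be the sphere of radius $t$ about $0$. We write $(\alpha\wedge\beta)$ for the wedge product combined with the inner product of $\Imm\,\HH$.

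A Yang Mills connection satisfies $d_AF_A^\pm=0$. So for a conformal vector field $X$ the form $(i_XF_A^+\wedge F_A^-)$ is closed. This gives the Pohozaev identity
\begin{equation}\label{poh}
\int_{S_t}(i_XF_A^+\wedge F_A^-)=0 .
\end{equation}
We also use the refined Kato inequality $|\nabla_AF_A^\pm|^2\ge\frac32|\nabla|F_A^\pm||^2$ \cite{Ra,CGH}. Together with the Weitzenb\"ock formula, it shows that $w_\pm=|F_A^\pm|^{1/2}$ satisfies $-\Delta w_\pm\le C_1w_\pm^3$ weakly, with $C_1$ universal.

\subsection{The necessary condition}

\textit{Proof of Theorem 4(1).} By Lemma \ref{Lcrit}, it suffices to find a critical point $(p_0,q)$ of $J_0$. Let $A=A(\epsilon_n)$ with $\epsilon=\epsilon_n\to0$. We pass to subsequences freely.

\emph{Step 1: the bubble.} By \eqref{CW}, $\|F_A^-\|_2\to0$. Rescale at a point $p_n$ where $|F_A|$ is largest in a small closed ball about $p_0$. By Uhlenbeck's regularity, compactness and removable singularity theorems \cite{U1,U2}, we have $p_n\to p_0$. The rescaled connections converge modulo gauge, in $C^\infty_{\rm loc}(\R^4)$, to a non-flat self-dual connection of action at most $8\pi^2$, which extends to $S^4$.

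By the classification of instantons of charge one \cite{AHS}, the limit is $\bI$ for a suitable scale $\lambda=\lambda_n\to0$. In particular it carries all the action. In this section no relation between $\lambda$ and $\epsilon$ is assumed.

By Lemma \ref{Lexp}, the function $J_0$ and the signs of the $\nu_k$ transform naturally under conformal maps of $B$. Applying $\phi_{p_n}$, we may assume $p_n=p_0=0$. The boundary datum now depends on $n$, but it converges smoothly, and we call its limit $A_0$. Put $r=|x|$ and $N=\lambda^2+\epsilon$.

\emph{Step 2: curvature bounds.} For $X=x$ and $t=1$, \eqref{poh} says that the normal and tangential parts of $F_A$ have the same norm in $L^2(\partial B)$. Thus $\|F_A\|_{L^2(\partial B)}\le C\epsilon$.

The Poisson operator maps $L^4(\partial B)$ to $L^5(B)$. So a contraction in $L^5(B)$ gives $W\ge0$ with
$$-\Delta W=4C_1W^3,\qquad W|_{\partial B}=|F_A|^{1/2},\qquad \|W\|_5\le C\sqrt\epsilon .$$
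By elliptic regularity, $W$ is continuous on $\overline B$, and $W\le C\sqrt\epsilon$ for $r\le1/2$.

For a large fixed $R$, let $v=3\lambda(2r^{-2}-R\lambda r^{-3})$. Then $-\Delta v=9R\lambda^2r^{-5}\ge4C_1v^3$ for $r\ge R\lambda$, and $v\ge w_+$ on $S_{R\lambda}$ by Step 1. So $W$ and $W+v$ are supersolutions of $-\Delta U=C_1U^3$.

The comparison principle holds wherever $\|w_\pm\|_4$ is small: test with $(w_\pm-U)_+$ and use Sobolev's inequality. Hence $w_-\le W$ on $B$, and $w_+\le W+v$ for $r\ge R\lambda$. Using Step 1 for $\lambda\le r\le R\lambda$, we get
\begin{equation}\label{dec}
|F_A^-|\le W^2,\qquad |F_A^+|\le C(\lambda^2r^{-4}+W^2)\qquad(r\ge\lambda).
\end{equation}

\emph{Step 3: a gauge.} Let $r_*=\frac12(\lambda^2/N)^{1/4}$. On $S_{r_*}$ we have $r^2|F_A|\le C\lambda\sqrt N$. A connection on $S^3$ with uniformly small curvature has a gauge in which $\|A\|_\infty\le C\|F_A\|_\infty$ \cite{U2}. Choose such a gauge on $S_{r_*}$ and extend it by radial parallel transport. Integrating \eqref{dec} along rays gives
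\begin{equation}\label{gau}
r|A|\le C(\lambda^2r^{-2}+Nr^2)\qquad(\lambda\le r\le1/2).
\end{equation}
It also gives $\|A\|_{L^2(r>1/2)}+\|\iota^*A\|_{L^2(\partial B)}\le CN$. So the map $\gamma$ in the boundary condition tends to a constant in $L^2$. We normalize this constant to be $1$. Then $\epsilon^{-1}\iota^*F_A\to dA_0$.

At scale $\lambda$, the limit of $A$ is a radial gauge for $\bI$ that decays like $r^{-3}$. Such a gauge differs from the singular gauge in \eqref{inst} by a constant $g\in SU(2)$. Put $\Theta=g\,dk_0\,\bar g$ and $\delta=R^{-2}+o(1)$, where $o(1)\to0$ as $n\to\infty$ for each fixed $R$. Then
\begin{equation}\label{inner}
|F_A^+-\lambda^2\Theta|\le C\delta\lambda^2r^{-4}\quad\text{on }S_{R\lambda}.
\end{equation}

\emph{Step 4: the outer limit.} Let $\lambda^2/N\to\kappa$. By \eqref{dec} and elliptic estimates, $F_A^-/\epsilon\to\Phi$ and $F_A^+/N\to\Psi$. The convergence is locally uniform in $B\setminus\{0\}$, and weak in $L^2$ near $\partial B$. Both limits are closed. The form $\Phi$ is bounded near $0$, hence smooth there.

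The form $\Psi$ has harmonic coefficients and is $O(r^{-4})$. Expand it into homogeneous terms, each of which is closed and self-dual. A term of degree $-2$ is $r^{-2}$ times a constant form, and is closed only if it vanishes. Inversion turns terms of degree $-3$ and $-4$ into harmonic forms of degree $-1$ and $0$, which are respectively zero and constant. So $\Psi$ is a smooth form plus a constant combination of the forms $dk_{0,i}\,e_j$.

Let $\varphi$ be a $1$-form such that $d\varphi$ has the duality opposite to that of $F_A^\pm$. Stokes' theorem gives
\begin{equation}\label{trans}
\Bigl|\int_{S_{1/2}}(F_A^\pm\wedge\varphi)-\int_{S_{R\lambda}}(F_A^\pm\wedge\varphi)\Bigr|\le C\int_{R\lambda<r<1/2}|A||F_A^\pm||\varphi|\,dx .
\end{equation}
Take the upper sign and $\varphi=\theta_ie_j$. By \eqref{dec} and \eqref{gau}, the right side is $O(\delta N)$. These test forms detect the pole of $\Psi$ and annihilate its smooth part. Let $n\to\infty$ and then $R\to\infty$. By \eqref{inner}, $\Psi-\kappa\Theta$ is smooth at $0$.

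Passing to the limit in $\int_B(F_A\wedge d_A\varphi)=\int_{\partial B}(F_A\wedge\varphi)$, for $\varphi$ vanishing near $0$, shows that $\Psi+(1-\kappa)\Phi$ has tangential trace $(1-\kappa)\,dA_0$. By Hodge theory,
$$\Psi+(1-\kappa)\Phi=(1-\kappa)\,d\uA+\kappa\,g\,(dk_0-d\theta)\,\bar g .$$
The anti-self-dual part of this identity forces $\kappa<1$. With $s=\kappa/(1-\kappa)$, it reads
\begin{equation}\label{Phi}
\Phi=d^-\uA-s\,g\,d\theta\,\bar g .
\end{equation}

\emph{Step 5: balancing.} We claim that
\begin{equation}\label{bal}
\int_{S_{1/2}}(i_X\Theta\wedge\Phi)=0
\end{equation}
for $X=xw$, $w\in\HH$, and also for constant $X$ if $s>0$.

For $X=xw$, let $\varphi=i_X\Theta$. Then $|\varphi|\le Cr^{-3}$, and $d\varphi$ is self-dual. By \eqref{poh} and \eqref{inner}, $\int_{S_{R\lambda}}(\varphi\wedge F_A^-)=O(\delta\epsilon)$. The right side of \eqref{trans}, with the lower sign, is also $O(\delta\epsilon)$. This proves \eqref{bal}. For constant $X$, pass to the limit in \eqref{poh} at $t=1/2$. The smooth part of $\Psi$ contributes nothing, and $\kappa>0$.

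Now take $z=(0,q)$ with $q$ a positive multiple of $g$, and let $X=\dot p+xq^{-1}\dot q$. By Cartan's formula, $\partial_{\dot z}(qk_p\bar q)$ equals $-|q|^2i_X\Theta$ plus an exact form. Its differential is self-dual, so Stokes' theorem moves \eqref{bal} out to $\partial B$. There we may replace $k_p$ by $\hh_p$. A second application of Stokes' theorem gives
$$\bigl\langle\partial_{\dot z}(q\,d\hh_p\,\bar q),\Phi\bigr\rangle=0 .$$
If $s=0$, this holds for all $\dot z=(0,\dot q)$, and by \eqref{Phi} it says that $\nabla Q_0(q)=0$. Then some $\nu_k(0)$ vanishes, which is excluded. So $s>0$, and the identity holds for all $\dot z$. For $q=\sqrt s\,g$, \eqref{Phi} says that $\Phi=d^-\alpha_z$, and the identity becomes $\nabla J_0(z)=0$. \hfill$\Box$

\subsection{The counterexample}

\textit{Proof of Theorem 4(2).} We first show that $m=\hF/F$ is not constant. Put $D=1-2x\cdot p+|x|^2|p|^2$. The function $D^{-1}$ is harmonic in $x$ and equals $|x-p|^{-2}$ on $\partial B$. Hence $h_p=\Imm(\bar u\,dx)$, where
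$$u=\tfrac12\nabla_pD^{-1}=\frac{x-|x|^2p}{D^2}=x+4(x\cdot p)x-|x|^2p+O(|p|^2).$$
So $m$ is real analytic, and by symmetry it is radial. The expansion gives $d^*h_{p,i}=\pm3\,d\theta_i(x,p)+O(|p|^2)$. Thus $d^*dh_p=-dd^*h_p\ne0$ for small $p\ne0$. By \eqref{pyth},
$$F(p)=\hF(p)+\tfrac12\|d(h_p-\hh_p)\|_2^2 .$$
Therefore $0<m\le1$ and $m(0)=1$, while $m(p)<1$ for small $p\ne0$. Fix $p_1\ne0$ with $\nabla m(p_1)\ne0$.

Take $A_0=\iota^*\phi_{p_1}^*\theta$, so that $d\uA=\phi_{p_1}^*d\theta$. By Lemma \ref{Lexp}, $M(p)$ is a matrix in $SO(3)$ multiplied by $4\pi^2(1-|\phi_{p_1}(p)|^2)^2/(1-|p|^2)^2$. Thus $\det M>0$ and $\nu_1>0>\nu_2=\nu_3=\nu_4$ on $B$, and
$$G_1(p)=6\pi^2\bigl(1-|\phi_{p_1}(p)|^2\bigr)^4=6\pi^2\,\frac{(1-|p_1|^2)^4(1-|p|^2)^4}{|1-\bar p_1p|^8}.$$
The only critical point of $G_1$ is $p_1$. By part (1), solutions can concentrate at no other point.

The function used in \cite{IM1} is $\nu_1^2/F=mG_1$. It is positive and tends to $0$ at $\partial B$, so it has a maximum point $p_0$. Since $\nabla(mG_1)(p_1)\ne0$, we have $p_0\ne p_1$. On each sphere about $0$, the function $mG_1$ is largest only in the direction of $p_1$. So all its maximum points lie on the diameter through $p_1$. It is analytic and non-constant on that diameter, so $p_0$ is an isolated maximum point. \hfill$\Box$

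\begin{remark}\rm
In this example the solution at $p_1$ is explicit. By \eqref{inst}, the instanton with centre $0$ and $\lambda^2=\epsilon/(1-\epsilon)$ has boundary value gauge equivalent to $\epsilon\theta$. Its pull-back by $\phi_{p_1}$ is a self-dual solution of $(\mathcal D_\epsilon)$, hence a minimizer in $\mathcal A_{+1}$. It concentrates at the maximum of $G_1$, which is not a critical point of $\nu_1^2/F$.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AM} A. Ambrosetti, A. Malchiodi, \emph{Perturbation Methods and Semilinear Elliptic Problems on $\R^n$}, Birkh\"auser, 2006.
\bibitem{AHS} M. F. Atiyah, N. J. Hitchin, I. M. Singer, Self-duality in four-dimensional Riemannian geometry, \emph{Proc. Roy. Soc. London A} 362 (1978), 425--461.
\bibitem{CGH} D. Calderbank, P. Gauduchon, M. Herzlich, Refined Kato inequalities and conformal weights in Riemannian geometry, \emph{J. Funct. Anal.} 173 (2000).
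\bibitem{Cl} D. C. Clark, A variant of the Lusternik--Schnirelman theory, \emph{Indiana Univ. Math. J.} 22 (1972).
\bibitem{Ga} M. Gauvrit, Pohozaev identities and bubbling obstruction for Yang--Mills fields in conformal dimension, arXiv:2604.21514.
\bibitem{Ho} B. K. P. Horn, Closed-form solution of absolute orientation using unit quaternions, \emph{J. Opt. Soc. Amer. A} 4 (1987).
\bibitem{IM} T. Isobe, A. Marini, On topologically distinct solutions of the Dirichlet problem for Yang--Mills connections, \emph{Calc. Var.} 5 (1997).
\bibitem{IM1} T. Isobe, A. Marini, Small coupling limit and multiple solutions to the Dirichlet problem for Yang Mills connections in 4 dimensions, Part I, arXiv:1005.5379.
\bibitem{IM2} T. Isobe, A. Marini, same title, Part II, arXiv:1005.5386.
\bibitem{IM3} T. Isobe, A. Marini, same title, Part III, arXiv:1006.2569.
\bibitem{JR} R. Jackiw, C. Rebbi, Spinor analysis of Yang--Mills theory, \emph{Phys. Rev. D} 16 (1977).
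\bibitem{Ma} A. Marini, Dirichlet and Neumann boundary value problems for Yang--Mills connections, \emph{Comm. Pure Appl. Math.} 45 (1992).
\bibitem{Mo} C. B. Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.
\bibitem{Ra} J. R\aa de, Decay estimates for Yang--Mills fields: two new proofs, in \emph{Global Analysis in Modern Mathematics}, Publish or Perish, 1993, 91--105.
\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{Sc} G. Schwarz, \emph{Hodge Decomposition: A Method for Solving Boundary Value Problems}, Lecture Notes in Math. 1607, Springer, 1995.
\bibitem{St} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.
\bibitem{Ta} C. H. Taubes, Self-dual Yang--Mills connections on non-self-dual 4-manifolds, \emph{J. Differential Geom.} 17 (1982).
\bibitem{U1} K. Uhlenbeck, Connections with $L^p$ bounds on curvature, \emph{Comm. Math. Phys.} 83 (1982), 31--42.
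\bibitem{U2} K. Uhlenbeck, Removable singularities in Yang--Mills fields, \emph{Comm. Math. Phys.} 83 (1982), 11--29.
\bibitem{WY} A. Waldron, H. Yin, The Yang--Mills equation near instanton-anti-instanton configurations, arXiv:2604.15200.
\bibitem{Yi} H. Yin, On the blow-up of Yang--Mills fields in dimension four, arXiv:2303.14015.
\end{thebibliography}

\end{document}
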